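\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Electromagnetic radiation and recoil of a point charge in an exact plane gravitational wave: the role of focusing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve Maxwell's equations for a point charge $e$ falling freely through a plane gravitational wave of finite duration and arbitrary amplitude and polarization. The angular distribution of the radiated energy is found without any regularization parameter. For a generic wave it grows as $\theta^{-3}$ in the forward direction, so the gravitational time delay does not make the total energy finite. For a weak pulse, the known perturbative distribution is incomplete already at leading order: the pulse focuses the Coulomb field, and this produces a second term of the same order, which is found in closed form. The radiated light-front momentum is finite and equals $4e^2/3f$, where $f$ is the focal length of the pulse. This is twice the perturbative value. The same momentum is obtained independently from the self-force, which vanishes until the charge reaches the focus and equals $4e^2f^2/u^4$ at later proper times $u$.
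\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A charge falling freely in a gravitational wave radiates, because the wave deforms its Coulomb field. Boughn \cite{Boughn} and Sasaki and Sato \cite{Sasaki} calculated this radiation to first order in the wave amplitude. The same process is described by the Born cross section for graviton--photon conversion \cite{DeLogi,BB}. For an unbounded wave front, the intensity grows as $\theta^{-2}$ at small angles $\theta$ to the direction of the wave, and the total power diverges. It can be made finite by screening the charge or by limiting the front \cite{Boughn,Sasaki}.

Recently Epp, Osetrin and But \cite{Epp} proposed that the divergence is removed by a Shapiro-type delay of second order in the amplitude. They inserted a reduced speed of light $\beta c$ into the first-order solution and obtained a finite angular distribution. The parameter $\beta$ was left to be determined by a more accurate method.

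Such a method is available, since plane waves are exact solutions of Einstein's equations and field modes on them are known \cite{Gibbons,Ward,Garriga}. These waves focus light \cite{Penrose}, which limits the validity of perturbation theory at large distances \cite{HarteOptics}. Harte and Drivas \cite{HarteDrivas} continued the scalar Green's function through the resulting caustics. Audagnotto and Di Piazza \cite{Audagnotto} expressed the squared amplitude of photon emission in a nonlinear wave as a double integral. The gravitational waveform of a particle in a plane wave was found in \cite{Adamo} and, with memory and caustics included, by Cristofoli and Klisch \cite{Cristofoli}.

The reaction on the charge has been studied separately. The Maxwell field in a plane wave obeys Huygens' principle \cite{Kunzle,HarteTails}. It has been concluded from this that the tail term in the DeWitt--Brehme--Hobbs equation \cite{DeWitt,Hobbs} vanishes \cite{Khus,Audagnotto2}. A freely falling charge in a vacuum plane wave would then feel no force, although it radiates. These derivations presuppose that two points are joined by a single geodesic. In other spacetimes, propagation through caustics is known to contribute to the self-force \cite{Casals}.

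In this paper, we calculate both the radiation and the force without expanding in the amplitude. The modes and the rule for crossing a caustic are taken from the works cited above. To our knowledge, the following results are new: the forward law (\ref{forward}), the distribution (\ref{conv}) with the bound (\ref{Pbound}), the complete weak-wave distribution (\ref{main}), the doubled momentum (\ref{Pweak}), and the force (\ref{force}).

The paper is organized as follows. Section \ref{sec2} reduces Maxwell's equations to a Schr\"odinger equation. Section \ref{sec3} gives the exact angular distribution, and Section \ref{sec4} its weak-wave limit. The recoil is found in Section \ref{sec5}, and the results are discussed in Section \ref{sec6}. Details of the calculations are given in the appendices. We use Gaussian units with $c=1$.

\section{Maxwell's equations in an exact plane wave}
\label{sec2}

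A vacuum plane wave moving along the $z$-axis has the metric
\begin{equation}\label{metric}
\dd s^2=2\,\dd u\,\dd v-(x\cdot Hx)\,\dd u^2-\dd x\cdot \dd x ,
\end{equation}
where $u=t-z$, $v=(t+z)/2$ and $x=(x^1,x^2)$. The matrix $H(u)$ is smooth, symmetric and traceless, and it vanishes outside the interval $0\le u\le L$. A dot will denote $\partial/\partial u$.

The charge moves on the geodesic $x=0$, $v=u/2$, so $u$ is its proper time. Any other timelike geodesic is reduced to this one by an isometry and a boost along $z$. The electromagnetic field is a test field, and the force is calculated to order $e^2$. The current has components $j^u=2j^v=e\,\delta(x)\,\delta(v-u/2)$ and $j^i=0$.

Let $\psi_i=F_{vi}$. The $u$-component of $\nabla_\mu F^{\mu\nu}=4\pi j^\nu$ and the Bianchi identities give
\begin{equation}\label{constr}
\partial_vF_{uv}=4\pi j^u-\partial_i\psi_i,\qquad
\partial_vF_{ui}=\partial_u\psi_i+\partial_iF_{uv},\qquad
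\partial_vF_{ij}=\partial_i\psi_j-\partial_j\psi_i .
\end{equation}
The transverse components read
\[
\partial_u\psi_i+\partial_vF_{ui}+(x\cdot Hx)\,\partial_v\psi_i-\partial_jF_{ji}=0 .
\]
Applying $\partial_v$ and using (\ref{constr}), we obtain
\begin{equation}
\left[2\partial_u\partial_v+(x\cdot Hx)\,\partial_v^2-\nabla^2\right]\psi_i=-4\pi\,\partial_ij^u ,
\end{equation}
where $\nabla$ is the transverse gradient. The $v$-derivatives of the two remaining Maxwell equations then vanish identically.

We put $\psi=\int\psi_k\,e^{-ikv}\,\dd k/2\pi$. Since $\psi$ is real, it suffices to take $k>0$. The result is the Schr\"odinger equation of an oscillator of mass $k$ with a point source (cf.\ \cite{Duval}):
\begin{equation}\label{schr}
i\dot\psi_k=-\frac{1}{2k}\nabla^2\psi_k-\frac k2(x\cdot Hx)\,\psi_k+\frac{2\pi e}{k}\,e^{iku/2}\,\nabla\delta(x).
\end{equation}
For $u\le0$ the field is the Coulomb field,
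\begin{equation}\label{coul}
\psi_k=\psi^C_k=-2e\,e^{iku/2}\,\nabla K_0(k|x|).
\end{equation}
The difference $\psi_k-\psi_k^C$ obeys a Schr\"odinger equation with zero initial data and the square-integrable source $-\frac k2(x\cdot Hx)\psi_k^C$. It is therefore uniquely determined and square integrable for all $u$. The other components of the field follow from (\ref{constr}).

The data at $u\le 0$ do not fix terms concentrated at $k=0$, because the spacetime is not globally hyperbolic \cite{Penrose}. We admit no such terms in $\psi$, $F_{uv}$ and $F_{12}$. In $F_{ui}$ they describe light moving exactly along $z$, which affects neither the radiation at $\theta\ne0$ nor the longitudinal force.

Let $E(u)$ and $Y(u)$ be the matrix solutions of the geodesic deviation equation
\begin{equation}\label{jacobi}
\ddot E=HE,\qquad \ddot Y=HY,\qquad E=\mathbf 1,\quad Y=u\mathbf 1\quad\text{for }u\ge L .
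\end{equation}
For a constant two-dimensional vector $w$ we define
\begin{equation}
\sigma=\dot EE^{-1},\qquad \Theta=E^{-1}Y,\qquad \xi=E^{-T}w .
\end{equation}
Conservation of the Wronskians shows that $\sigma$ and $\Theta$ are symmetric and that
\begin{equation}\label{ric}
\dot\sigma+\sigma^2=H,\qquad \dot\Theta=(E^TE)^{-1},\qquad \dot\xi=-\sigma\xi .
\end{equation}
Hence the homogeneous part of (\ref{schr}) has the solutions \cite{Gibbons,Garriga}
\begin{equation}\label{modes}
\Phi_w=\frac{i^{\mu}}{|\det E|^{1/2}}\,
\exp\left[ik\left(\tfrac12\,x\cdot\sigma x+\xi\cdot x-\tfrac12\,w\cdot\Theta w\right)\right].
\end{equation}
Here $\mu(u)$ is the number of zeros of $\det E$ to the right of $u$, counted with multiplicity. The factor $i^\mu$ is the usual Maslov phase acquired at caustics \cite{HarteDrivas}.

For $u\ge L$ the function $\Phi_we^{-ikv}$ is an ordinary plane wave. Its frequency is $\omega=k(1+w^2)/2$, and its direction $(\theta,\phi)$ is given by
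\begin{equation}\label{dir}
w=\cot\frac\theta2\,(\cos\phi,\sin\phi),\qquad \dd\Omega=\frac{4\,\dd^2w}{(1+w^2)^2}.
\end{equation}

\section{Far field}
\label{sec3}

Behind the wave, the field is the sum of the Coulomb field and a free field:
\begin{equation}
\psi_k-\psi_k^C=k^2\int\frac{\dd^2w}{(2\pi)^2}\,a(k,w)\,\Phi_w,\qquad u\ge L .
\end{equation}
The free field carries the light-front momentum $P=\mathcal E-P_z$, where $\mathcal E$ is its energy. Since $T_{vv}=\psi^2/4\pi$, Parseval's formula gives
\[
P=\frac{1}{16\pi^4}\int\dd^2w\int_0^\infty k^2|a|^2\,\dd k .
\]
Each mode has $\mathcal E/P=(1+w^2)/2$, and therefore
\begin{equation}\label{Ea}
\frac{\dd\mathcal E}{\dd\Omega}=\frac{(1+w^2)^3}{128\pi^4}\int_0^\infty k^2|a|^2\,\dd k .
\end{equation}

To find $a$, we project (\ref{schr}) on the mode (\ref{modes}):
\begin{equation}\label{proj}
\frac{\dd}{\dd u}\int\Phi_w^*\,\psi_k\,\dd^2x=2\pi e\,(-i)^\mu\,W\,\dot S\,e^{ikS},
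\end{equation}
where
\begin{equation}\label{WS}
W=\frac{2\,\xi}{|\det E|^{1/2}(1+\xi^2)},\qquad
S=\frac{u+w\cdot\Theta w}{2},\qquad \dot S=\frac{1+\xi^2}{2}.
\end{equation}
We integrate (\ref{proj}) by parts. The boundary term at $u=L$ is the Coulomb field, and Appendix \ref{AppA} shows that all other boundary terms vanish. Thus
\begin{equation}\label{amp}
ik\,a=-2\pi e\int_{-\infty}^{\infty}(-i)^\mu\,\dot W\,e^{ikS}\,\dd u .
\end{equation}
This holds in all directions except possibly those on finitely many meridians, which we leave out of consideration.

The zeros of $\det E$ divide the world line into finitely many intervals, labelled by $n$. On each of them $S$ increases from $-\infty$ to $+\infty$, so that $W$ defines a function $W_n(S)$. Each interval is one image of the charge, seen at the retarded time $2S/(1+w^2)$. Let $\mathcal H$ be the Hilbert transform, which multiplies the Fourier transform $\int(\cdot)\,e^{ikS}\dd S$ by $-i\,{\rm sgn}\,k$. Equations (\ref{Ea}) and (\ref{amp}) give the exact angular distribution
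\begin{equation}\label{exact}
\frac{\dd\mathcal E}{\dd\Omega}=\frac{e^2(1+w^2)^3}{32\pi}\,
\Bigl\|\sum_n\mathcal H^{\mu_n}W_n'\Bigr\|^2 .
\end{equation}
The prime denotes $\dd/\dd S$, and $\|\cdot\|$ is the norm in $L^2(\dd S)$. By (\ref{ric}), a single image has $\|W_n'\|^2=\int\rho\,\dd u$, taken over its interval, with
\begin{equation}\label{rho}
\rho=\frac{|\dot W|^2}{\dot S}=\frac{8\,|Z|^2}{|\det E|\,(1+\xi^2)^3},\qquad
Z=\frac{\tr\sigma}{2}\,\xi+\sigma\xi-\frac{2\,(\xi\cdot\sigma\xi)}{1+\xi^2}\,\xi .
\end{equation}
These integrals converge, so (\ref{exact}) is finite for $\theta\ne0$.

In front of the wave, $E=E_0+uC$ with constant matrices $E_0$ and $C$. The matrix $C$ describes the velocity memory of the wave. If $\det C\ne0$, we find in Appendix \ref{AppB} that
\begin{equation}\label{forward}
\lim_{\theta\to0}\ \theta^3\,\frac{\dd\mathcal E}{\dd\Omega}
=\frac{3e^2}{32\,|\det C|\;|C^{-T}\hat w|^3},\qquad \hat w=(\cos\phi,\sin\phi).
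\end{equation}
The total radiated energy is therefore infinite for every such wave. The divergence is stronger than the logarithmic one of perturbation theory.

The Hilbert transforms can be eliminated for an important class of waves. We call a wave \emph{converging} if $\det E\ne0$ for $0\le u\le L$ and the matrix $K=\sigma(0)=CE_0^{-1}$ is positive definite. Its amplitude need not be small. Let $E^\flat=(\mathbf 1+uK)E_0$ and $Y^\flat$ be the linear continuations of $E$ and $Y$ from $u\le0$ to all $u$. Let $W^\flat$ and $S^\flat$ be constructed from them as in (\ref{WS}).

The corresponding modes solve the equation with $H\equiv0$, for which $\psi_k=\psi_k^C$ at all times. The derivation of (\ref{amp}), applied to these modes, gives
\[
\int_{-\infty}^\infty(-i)^\mu\,\dot W^\flat e^{ikS^\flat}\dd u=0 .
\]
For $u<0$ this integrand coincides with that of (\ref{amp}). For $u>0$ both have $\mu=0$. Subtracting, we obtain
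\begin{equation}\label{conv}
\frac{\dd\mathcal E}{\dd\Omega}=\frac{e^2(1+w^2)^3}{32\pi}\int_{S(0)}^\infty\bigl|W'(S)-W^{\flat\,\prime}(S)\bigr|^2\,\dd S ,
\end{equation}
where both functions are taken on $u\ge0$. The first term is emitted while the charge is inside the wave. The second is the radiation of the Coulomb field that has been focused by the wave.

Although the energy is infinite, the momentum $P=\int(1-\cos\theta)\,\dd\mathcal E$ is finite. In Appendix \ref{AppB} we derive the Larmor-type identity
\begin{equation}\label{larmor}
\frac{e^2}{4\pi}\int\rho\,\dd^2w=\frac{e^2}{3}\tr\sigma^2 .
\end{equation}
Since $\tr H=0$, the first equation in (\ref{ric}) gives
\[
\int_0^L\tr\sigma^2\,\dd u=\tr K=\int_0^\infty\tr(\sigma^\flat)^2\,\dd u .
\]
Thus each of the two terms in (\ref{conv}), taken alone, carries exactly the same momentum $\frac13e^2\tr K$. The triangle inequality gives, for every converging wave,
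\begin{equation}\label{Pbound}
P\le\tfrac43\,e^2\tr K .
\end{equation}

\section{Weak gravitational wave}
\label{sec4}

Consider a pulse with the strain $\epsilon h$ in the transverse-traceless gauge:
\begin{equation}
H=\frac\epsilon2\,\ddot h,\qquad
h=\begin{pmatrix}h_+&h_\times\\ h_\times&-h_+\end{pmatrix}.
\end{equation}
Here $h(u)$ is a fixed smooth profile, $\dot h$ is supported in $[0,L]$ and is not identically zero, and $\epsilon\to0$. Equation (\ref{ric}) with $\sigma(L)=0$ becomes
\[
\sigma(u)=\frac\epsilon2\,\dot h(u)+\int_u^L\sigma^2\,\dd u' .
\]
Hence $\sigma=\epsilon\dot h/2+O(\epsilon^2)$ and $E=\mathbf 1+O(\epsilon)$ on $[0,L]$. Since $\dot h^2=(\dot h_+^2+\dot h_\times^2)\mathbf 1$, we have
\begin{equation}\label{f}
K=\frac1f\,\bigl[\mathbf 1+O(\epsilon)\bigr],\qquad
\frac1f=\frac{\epsilon^2}{4}\int(\dot h_+^2+\dot h_\times^2)\,\dd u .
\end{equation}
The pulse is therefore converging. It acts as a thin lens with the focal length $f\gg L$.

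We evaluate (\ref{conv}) in Appendix \ref{AppB}. The result is
\begin{equation}\label{main}
\frac{\dd\mathcal E}{\dd\Omega}=\frac{e^2}{4\pi f}
\left[\cot^2\frac\theta2\,\bigl(1-\chi\sin^2\theta\bigr)
+\frac{1}{\sin^3\theta}\int_\theta^\pi\sin^4\alpha\,\dd\alpha\right]\bigl[1+O(\epsilon)\bigr],
\end{equation}
and the relative error is uniform over all directions. Here
\begin{equation}
\chi(\phi)=\frac{\int(\dot h_+\cos2\phi+\dot h_\times\sin2\phi)^2\,\dd u}{\int(\dot h_+^2+\dot h_\times^2)\,\dd u},
\end{equation}
and the integral over $\alpha$ equals $\frac38(\pi-\theta)+\frac14\sin2\theta-\frac1{32}\sin4\theta$.

The first term in (\ref{main}) is the Born result. For a wave train with $\epsilon h_+=a_0\cos\omega_0u$ and $\epsilon h_\times=-b_0\sin\omega_0u$, it gives the mean power
\[
\frac{e^2\omega_0^2}{32\pi}\cot^2\frac\theta2\,
\Bigl[a_0^2\,(1-\sin^2\theta\cos^22\phi)+b_0^2\,(1-\sin^2\theta\sin^22\phi)\Bigr].
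\]
This is the total intensity of \cite{Epp} at $\beta=1$, once the factor $\omega_0^2$ required by dimensions is restored.

The second term is of the same order $\epsilon^2$, and it is absent from the perturbative calculations. It depends on the profile and polarization of the pulse only through $f$. Its ratio to the Born term tends to $4/5$ in the backward direction. For $\chi=1/2$ (circular polarization), the ratio is $3\pi/8$ at $\theta=\pi/2$. At small angles the second term dominates and behaves as $3e^2/(32f\theta^3)$, in agreement with (\ref{forward}).

Let us multiply (\ref{main}) by $1-\cos\theta$ and integrate over directions. The azimuthal average of $\chi$ is $1/2$, so the two terms give
\[
\frac{e^2}{2f}\int_0^\pi(1+\cos\theta)\,\frac{1+\cos^2\theta}{2}\,\sin\theta\,\dd\theta=\frac{2e^2}{3f},
\qquad
\frac{e^2}{2f}\int_0^\pi\sin^4\alpha\,\tan\frac\alpha2\,\dd\alpha=\frac{2e^2}{3f}.
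\]
Consequently,
\begin{equation}\label{Pweak}
P=\frac{4e^2}{3f}\,\bigl[1+O(\epsilon)\bigr],
\end{equation}
which is twice the Born value.

\section{Recoil of the charge}
\label{sec5}

The vector $\partial_v$ is a Killing vector, so the momentum $P$ must be taken from the charge. We now calculate the force directly, for an arbitrary converging wave.

For $u>L$ spacetime is flat, and the force is the Lorentz force exerted by the field that remains after the Coulomb field is subtracted \cite{Dirac}. Its transverse part vanishes by the symmetry $x\to-x$. The longitudinal part is
\[
\mathcal F=e\,(F_{uv}-F^C_{uv})\big|_{x=0,\ v=u/2}.
\]

Let $M$ and $N$ solve the deviation equation (\ref{jacobi}) with $M=\dot N=0$ and $\dot M=N=\mathbf 1$ at $u=0$. Comparison of initial data gives $M=E\,[\Theta-\Theta(0)]\,E_0^T$ and $N=EE_0^{-1}-MK$. Hence
\begin{equation}\label{Lambda}
\Lambda\equiv M^{-1}N=E_0^{-T}\,[\Theta(u)-\Theta(0)]^{-1}E_0^{-1}-K .
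\end{equation}
This symmetric matrix decreases monotonically from $+\infty$ to $-K$. Its eigenvalues $\nu_1$ and $\nu_2$ change sign once each, at $u_1\le u_2$. These are the two foci of a beam that is parallel in front of the wave.

In Appendix \ref{AppC} we show that for $u>L$
\begin{equation}\label{force}
\mathcal F(u)=
\begin{cases}
0, & u<u_1,\\[1mm]
\displaystyle 2e^2\,\frac{\tr\,(M-uN)^{-1}}{\sqrt{\det(M-uN)}}, & u>u_2 .
\end{cases}
\end{equation}
Between the foci the force is given by the integral (\ref{Fint}) and obeys
\begin{equation}\label{Fbound}
|\mathcal F|\le8e^2\,\|M^{-1}\|^2 ,
\end{equation}
where the norm of a matrix is the operator norm.

If $u_1>L$, the force also vanishes inside the wave. Indeed, before the first focus the position of the charge has no conjugate point on its past world line. The tail term is then zero \cite{HarteTails,Khus,Audagnotto2}, and the local terms of the DeWitt--Brehme--Hobbs equation vanish for a geodesic in vacuum.

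For the weak pulse of Section \ref{sec4}, we have $M(L)=L\mathbf 1+O(\epsilon)$, while $\dot M(L)$ and $N(L)$ equal $\mathbf 1+O(\epsilon)$. The Wronskian of $E$ and $N$ gives $\dot N(L)=-E_0^TK$. Thus for $u\ge L$
\[
M=u\,[\mathbf 1+O(\epsilon)],\qquad
N=\Bigl(1-\frac uf\Bigr)\mathbf 1+\Bigl(1+\frac uf\Bigr)O(\epsilon).
\]
It follows that $u_{1,2}=f\,[1+O(\epsilon)]$, and that $M-uN=(u^2/f)[\mathbf 1+O(\epsilon)]$ for $u>u_2$. Therefore
\begin{equation}\label{Fweak}
\mathcal F=\frac{4e^2f^2}{u^4}\,\bigl[1+O(\epsilon)\bigr],\qquad u>u_2 .
\end{equation}
By (\ref{Fbound}), the interval between the foci contributes only $O(\epsilon e^2/f)$ to the impulse. The total impulse is
\begin{equation}\label{impulse}
\int\mathcal F\,\dd u=\frac{4e^2}{3f}\,\bigl[1+O(\epsilon)\bigr].
\end{equation}
The charge is pushed in the direction of the wave, and its light-front momentum decreases by exactly the leading-order amount (\ref{Pweak}). The derivation of (\ref{impulse}) does not use the radiation pattern, so it is an independent check of the second term in (\ref{main}).

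\section{Discussion}
\label{sec6}

The phase $S$ contains the gravitational delay of light to all orders in the amplitude, and yet the forward divergence survives. There is a simple reason for this. The surfaces $u={\rm const}$ are exactly null, so a ray that travels along the gravitational wave never lags behind it. For any $\beta<1$, the distribution of \cite{Epp} vanishes at $\theta=0$ and has a finite integral. It therefore cannot reproduce (\ref{forward}) for a wave train of any finite length with $\det C\neq0$.

Equation (\ref{conv}) also shows why perturbation theory misses half of the momentum. The function $W^\flat$ falls from approximately $2w/(1+w^2)$ to zero, and the size of this change does not decrease with $\epsilon$. At angles of order unity, the change takes a time of order $f\sim\epsilon^{-2}$. The energy it carries is thus of order $e^2/f\sim\epsilon^2$, but it is concentrated at frequencies of order $1/f$. An expansion in $\epsilon$ at fixed frequency cannot detect it at leading order.

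The force (\ref{force}) does not contradict Huygens' principle. The point $u'<0$ of the world line is conjugate to $u$ when $\det(M-u'N)=0$, that is, when $u'=1/\nu_j$. Such points exist only for $u>u_1$. The vanishing of the tail term found in \cite{Khus,Audagnotto2} is correct up to that moment and fails afterwards.

Our results have two limitations. First, the weak-wave formulas require $L\ll f$. Longer or stronger waves are covered by (\ref{exact}), but a strictly infinite wave train is not treated. Second, the front is assumed to be unbounded, as in \cite{Epp}. The modes with $k\sim1/f$ extend to transverse distances of order $f$, so we expect the focusing term to be suppressed when the front is much narrower than $f$. We have not calculated this suppression, and we make no claim that the term is observable in astrophysical bursts.

\section{Conclusion}
\label{sec7}

We have obtained the exact angular distribution of the radiation of a point charge in a plane gravitational wave of finite duration. The time delay does not regularize the total energy, which diverges for every wave with nondegenerate velocity memory. The light-front momentum is finite for every converging wave.

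For a weak pulse, focusing of the Coulomb field adds a universal term to the perturbative distribution and doubles the radiated momentum. The charge receives the whole recoil long after the pulse has passed, beginning at the focus.

\appendix

\section{Can the calculation be continued through a caustic?}
\label{AppA}

Let $u_*$ be a zero of $\det E$, let $m=\dim\ker E(u_*)$, and put $\delta=u-u_*$. If $E(u_*)q=0$ with $q\ne0$, then $\dot E(u_*)q\ne0$. This vector is orthogonal to the range of $E(u_*)$, because $E^T\dot E$ is symmetric. Hence $\det E$ has a zero of order $m$, and $E^{-1}=R/\delta+{}$(smooth terms), where $R$ has rank $m$. The zeros are isolated. They are finite in number, since $E$ is linear outside $[0,L]$.

We exclude the directions with $R^Tw=0$. Apart from $w=0$, they form one line in the $w$-plane for each simple zero. For all other $w$,
\begin{equation}\label{near}
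\xi\simeq\frac{R^Tw}{\delta},\qquad
\Theta\simeq-\frac{RR^T}{\delta},\qquad
W=\delta\,|\delta|^{-m/2}\times(\text{smooth function}).
\end{equation}
Thus $S\to\pm\infty$ on the two sides of $u_*$, and both $\dot W$ and $\rho$ are integrable near $u_*$.

As $u\to-\infty$, $W$ is constant if $C=0$. If $C\ne0$, then $|\det E|$ grows at least linearly and $\sigma=O(1/|u|)$. In that case $W\to0$ and $\dot W=O(|u|^{-3/2})$. Hence (\ref{amp}) converges absolutely and all the norms in (\ref{exact}) are finite.

Now let $\eta(w)$ be a smooth function whose compact support avoids the excluded directions, and put $\Phi_\eta=\int\eta\,\Phi_w\,\dd^2w$. This is a Schwartz function of $x$ for $u\ge L$. It remains one for all $u$, because the Hamiltonian in (\ref{schr}) is quadratic. The projection
\[
c_\eta(u)=\int\Phi_\eta^*\,\psi_k\,\dd^2x
\]
is therefore continuously differentiable, including at the caustics. Away from them, its derivative is (\ref{proj}) integrated against $\eta^*$.

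For $u<0$ we have $\psi_k=\psi_k^C$, and $\Phi_\eta$ is a free wave packet. The transverse Fourier transform of $\psi_k^C$ is $-4\pi ie\,p\,e^{iku/2}/(p^2+k^2)$. The Riemann--Lebesgue lemma, applied in the variable $p^2$, gives $c_\eta\to0$ as $u\to-\infty$. At $u=L$, the same Fourier transform with $p=kw$ gives
\[
c_\eta(L)=\int\eta^*\Bigl(a+\frac{2\pi e}{ik}\,We^{ikS}\Bigr)\dd^2w .
\]

We integrate $\dot c_\eta$ by parts on each interval between the zeros. Apart from the term at $u=L$, the boundary terms are proportional to $\int\eta^*\,We^{ikS}\,\dd^2w$. At a caustic, $W$ and its $w$-derivatives are bounded, while $|\partial S/\partial w|=|\Theta w|\to\infty$ by (\ref{near}). These terms vanish by the principle of nonstationary phase. At $u\to-\infty$ they vanish because $W\to0$ if $C\ne0$, and because $\Theta$ grows linearly if $C=0$.

This proves (\ref{amp}), since $\dot W=0$ for $u\geq L$. The excluded lines carry no energy, because $a$ is square integrable in $w$.

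\section{Calculating the angular distribution}
\label{AppB}

\emph{The forward limit.} The matrix $\mathbf 1-2\xi\xi^T/(1+\xi^2)$ has norm at most one, so $|Z|\le2\|\sigma\|\,|\xi|$. Hence
\begin{equation}\label{rhob}
\rho\le\frac{32\,\|\sigma\|^2\,\xi^2}{|\det E|\,(1+\xi^2)^3}\le\frac{32\,\|\sigma\|^2}{|\det E|\;|\xi|^4}.
\end{equation}
Fix $\hat w$ and a point $u_0<0$ to the left of all zeros of $\det E$. On $[u_0,L]$ the last expression is $O(|w|^{-4})$ uniformly. Indeed, near a zero we have $\|\sigma\|^2=O(\delta^{-2})$, $|\det E|^{-1}=O(\delta^{-2})$ and $|\xi|^{-4}=O(\delta^4/|w|^4)$.

For $u<u_0$ we put $u=-|w|y$ and $q=|C^{-T}\hat w|$. As $|w|\to\infty$ at fixed $y$, we have $E/u\to C$, $u\sigma\to\mathbf 1$ and $|\xi|\to q/y$. For $\sigma=\lambda\mathbf 1$, equation (\ref{rho}) gives $Z=2\lambda\xi/(1+\xi^2)$. The first bound in (\ref{rhob}) shows that $|w|^4\rho\le{\rm const}\,(1+y^2)^{-3}$. By dominated convergence,
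\[
|w|^3\int_{-\infty}^{u_0}\rho\,\dd u\ \longrightarrow\
\frac{32\,q^2}{|\det C|}\int_0^\infty\frac{y^4\,\dd y}{(y^2+q^2)^5}=\frac{3\pi}{8\,|\det C|\,q^3}.
\]
This part of the earliest image has a norm of order $|w|^{-3/2}$, while all the other parts have norms $O(|w|^{-2})$. Since $\mathcal H$ preserves the norm, (\ref{exact}) with $|w|\simeq2/\theta$ gives (\ref{forward}).

\emph{The identity (\ref{larmor}).} We write $\sigma=\lambda\mathbf 1+\hat\sigma$ with $\tr\hat\sigma=0$, and put $\tau=\xi^2$. The average of $|Z|^2$ over the directions of $\xi$ is
\[
\langle|Z|^2\rangle=\frac{4\lambda^2\tau}{(1+\tau)^2}+\left[\frac\tau2-\frac{\tau^2}{(1+\tau)^2}\right]\tr\hat\sigma^2 .
\]
Since $\dd^2w=|\det E|\,\dd^2\xi$, we obtain
\[
\int\rho\,\dd^2w=8\pi\int_0^\infty\frac{\langle|Z|^2\rangle\,\dd\tau}{(1+\tau)^3}
=8\pi\left(\frac{\lambda^2}{3}+\frac{\tr\hat\sigma^2}{6}\right)=\frac{4\pi}{3}\tr\sigma^2 .
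\]
This is (\ref{larmor}). The factor $e^2/4\pi$ there is the one that appears when (\ref{conv}) is multiplied by $(1-\cos\theta)\,\dd\Omega=8\,\dd^2w/(1+w^2)^3$.

\emph{The weak pulse.} All estimates below are uniform in $w$. On $[0,L]$ we have $\xi=w+O(\epsilon|w|)$, so that
\[
Z=\frac\epsilon2\left[\dot hw-\frac{2\,(w\cdot\dot hw)}{1+w^2}\,w\right]+O(\epsilon^2|w|).
\]
Using $2|w|/(1+w^2)=\sin\theta$, we find
\[
|Z|^2=\frac{\epsilon^2w^2}{4}\left[\dot h_+^2+\dot h_\times^2-\sin^2\theta\,(\hat w\cdot\dot h\hat w)^2+O(\epsilon)\right].
\]
Therefore
\begin{equation}\label{hard}
\|W'\|^2=\frac{8w^2}{f\,(1+w^2)^3}\left[1-\chi\sin^2\theta+O(\epsilon)\right].
\end{equation}

For the second term we put $s=1+u/f$. Uniformly in $u\ge0$, equation (\ref{f}) gives
\[
E^\flat=s\,[\mathbf 1+O(\epsilon)],\qquad
\sigma^\flat=\frac{\mathbf 1+O(\epsilon)}{fs},\qquad
Z^\flat=\frac{2w}{f\,(s^2+w^2)}+O\Bigl(\frac{\epsilon|w|}{fs^2}\Bigr),
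\]
and $\rho^\flat=8s^4|Z^\flat|^2(s^2+w^2)^{-3}\,[1+O(\epsilon)]$. The main term and the remainder of $Z^\flat$ have the squared norms
\[
\frac{32w^2}{f}\int_1^\infty\frac{s^4\,\dd s}{(s^2+w^2)^5}
\qquad\text{and}\qquad
O(\epsilon^2)\,\frac{w^2}{f}\int_1^\infty\frac{\dd s}{(s^2+w^2)^3},
\]
respectively. Both integrals lie between positive constant multiples of $(1+w^2)^{-5/2}$. The remainder therefore changes the norm by a relative amount $O(\epsilon)$. The substitution $s=|w|\tan(\alpha/2)$ gives
\begin{equation}\label{soft}
\|W^{\flat\,\prime}\|^2=\frac{1+O(\epsilon)}{f\,|w|^3}\int_\theta^\pi\sin^4\alpha\,\dd\alpha .
\end{equation}

It remains to estimate the cross term in (\ref{conv}). The function $W'$ vanishes for $S>S(L)$. On $[0,2L]$ both $\dot S$ and $\dot S^\flat$ equal $\frac12(1+w^2)[1+O(\epsilon)]$, so $S(L)<S^\flat(2L)$. Only the part $u\le2L$ of $W^\flat$ contributes, and
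\[
\int_0^{2L}\rho^\flat\,\dd u=O\Bigl(\frac Lf\Bigr)\frac{w^2}{f\,(1+w^2)^3},\qquad \frac Lf=O(\epsilon^2).
\]
By the Cauchy--Schwarz inequality, the cross term is $O(\epsilon)\,w^2f^{-1}(1+w^2)^{-3}$. This quantity, like the error in (\ref{hard}), is at most $O(\epsilon)$ times (\ref{soft}). Substituting (\ref{hard}) and (\ref{soft}) into (\ref{conv}), we arrive at (\ref{main}).

\section{Calculating the force}
\label{AppC}

Let $B(u,u')$ solve the deviation equation in $u$, with $B=0$ and $\dot B=\mathbf 1$ at $u=u'$. For $0\le u'<u$,
\[
B=E(u)\,[\Theta(u)-\Theta(u')]\,E(u')^T ,
\]
so $\det B>0$. For $u'\le0$ we have $B=M-u'N$, and we use this formula also for complex $u'$. At $u'=iy$ with $y>0$, the Wronskian $B^\dagger\dot B-\dot B^\dagger B$ equals $2iy\mathbf 1$. Hence $B$ is invertible there for all $u$.

With $Q=\dot BB^{-1}$, the solution of (\ref{schr}) for $u>0$ is
\begin{equation}\label{beam}
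\psi_k=-ike\int_\Gamma\frac{B^{-1}x}{\sqrt{\det B}}\,
\exp\left[\frac{ik}{2}\,(u'+x\cdot Qx)\right]\dd u' .
\end{equation}
The contour $\Gamma$ runs from $i\infty$ to $0$ along the imaginary axis, and then from $0$ to $u$ along the real axis.

To verify (\ref{beam}), note that the integrand solves the homogeneous equation. Up to a constant factor, it is the $w$-derivative at $w=0$ of (\ref{modes}) with $E$ replaced by $B$. The real segment of $\Gamma$ is the Duhamel integral of the source in (\ref{schr}) with the oscillator propagator. The imaginary segment is a superposition of Gaussian beams with complex source points \cite{Deschamps}. At $u=0$ it equals
\[
ke\,x\int_0^\infty\frac{\dd y}{y^2}\,e^{-k(y+x^2/y)/2}=-2e\,\nabla K_0(k|x|),
\]
which is the initial value (\ref{coul}).

The Coulomb field is given by (\ref{beam}) with $B=(u-u')\mathbf 1$. For $u>L$, the two integrands coincide when $u'\ge L$, and their difference is regular at $x=0$. Let $\Gamma_L$ be the part of $\Gamma$ that ends at $L$. The first equation in (\ref{constr}) gives
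\[
(F_{uv}-F_{uv}^C)_k\big|_{x=0}=-e\int_{\Gamma_L}\left[\gamma(u')-\frac{2}{(u-u')^2}\right]e^{iku'/2}\,\dd u',
\qquad \gamma=\frac{\tr B^{-1}}{\sqrt{\det B}} .
\]
We return to the variable $v$ and put $v=u/2$. Since $\int_0^\infty e^{ik(u'-u)/2}\dd k=2i/(u'-u)$ on $\Gamma_L$, we obtain
\[
\mathcal F=\frac{2e^2}{\pi}\,{\rm Im}\int_{\Gamma_L}\left[\gamma(u')-\frac{2}{(u-u')^2}\right]\frac{\dd u'}{u'-u}.
\]
The integral over $[0,L]$ is real, and so is the integral of the subtracted term. Hence
\begin{equation}\label{Fint}
\mathcal F=\frac{2e^2}{\pi}\,{\rm Im}\int_{i\infty}^0\frac{\gamma(u')\,\dd u'}{u'-u}
=\frac{2e^2}{\pi}\int_0^\infty\frac{u\,{\rm Re}\,\gamma(iy)-y\,{\rm Im}\,\gamma(iy)}{u^2+y^2}\,\dd y .
\end{equation}

On this contour $B=M(\mathbf 1-u'\Lambda)$. Let $m_1$ and $m_2$ be the diagonal elements of $M^{-1}$ in an orthonormal eigenbasis of $\Lambda$. Then
\begin{equation}\label{gamma}
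\gamma(u')=\frac{1}{\sqrt{\det M}\,\sqrt{1-u'\nu_1}\,\sqrt{1-u'\nu_2}}
\left(\frac{m_1}{1-u'\nu_1}+\frac{m_2}{1-u'\nu_2}\right),
\end{equation}
with the principal branches of the roots.

If $u<u_1$, both $\nu_j$ are positive. The contour in (\ref{Fint}) can be rotated onto the negative real axis, where the integrand is real. Thus $\mathcal F=0$.

If $u>u_2$, both $\nu_j$ are negative. The contour can be rotated onto the positive real axis, passing above the pole $u'=u$. The function $\gamma$ is real there, so only the pole contributes to the imaginary part, and it gives $\pi\gamma(u)$. This proves (\ref{force}).

Finally, let $\nu=\max|\nu_j|$. It is nonzero except at a focus with $u_1=u_2$. Equation (\ref{gamma}) gives
\[
|\gamma(iy)|\le2\,\|M^{-1}\|^2\min\{1,(y\nu)^{-1/2}\},\qquad
|{\rm Im}\,\gamma(iy)|\le|\gamma(iy)-\gamma(0)|\le4\,\|M^{-1}\|^2\,y\nu .
\]
In the last integral of (\ref{Fint}), the term with ${\rm Re}\,\gamma$ is at most $\pi\|M^{-1}\|^2$ in absolute value. In the term with ${\rm Im}\,\gamma$ we use $y/(u^2+y^2)\le1/y$ and divide the range at $y=1/\nu$. Each part is at most $4\|M^{-1}\|^2$. Since $2(\pi+8)/\pi<8$, we obtain (\ref{Fbound}).

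\end{document}
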